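\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\sph{{\mathbb S}^{n-1}}
\def\Hs{{\mathcal H}}
\def\kk{{\mathsf k}}
\def\lev{{\mathsf t}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp large deviations in every direction]{Sharp large deviations for projections of $\ell_p^n$ spheres and balls in every direction and at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\in(1,\infty)$, Liao and Ramanan studied the tails of projections of $\ell_p^n$ spheres and balls up to a factor $1+o(1)$, at a fixed level and along almost every sequence of directions. We prove an estimate with relative error $O(1/n)$ that is uniform over all directions and all levels, from the center of the ball to its boundary. It expresses the tail as an explicit multiple of the tail of a weighted sum of independent $p$-Gaussian variables, and the order $1/n$ is optimal. A fully explicit formula of Bahadur--Ranga Rao type follows, with relative error $O(1/n+1/I)$, where $I$ is the exponent in the formula. For random directions this sharpens the theorem of Liao and Ramanan and corrects its prefactor. We also find the exact asymptotics at a fixed level for the remaining exponents: for $p=1$ along almost every sequence of directions, and for $p\in(0,1)$ uniformly over all directions.
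\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
Most one-dimensional marginals of a high-dimensional isotropic convex body are nearly Gaussian, so the shape of the body shows mainly in their tails. Let $X$ be uniformly distributed on the unit $\ell_p^n$ ball, or distributed according to the cone measure on its boundary, and let $\theta$ be a unit vector. The tail $\PP(\langle X,\theta\rangle>t)$ is the measure of a cap. Gantert, Kim and Ramanan \cite{GKR} found its logarithmic asymptotics at the levels $t=an^{1/2-1/p}$, for almost every sequence of directions. See \cite{LRX} for projections of higher dimension.

Liao and Ramanan \cite[Theorems 2.5 and 2.11]{LR} went on to the prefactor, in the tradition of Bahadur and Ranga Rao \cite{BR}. Their estimate has four restrictions: the direction is typical, the level $a$ is fixed, the error is $o(1)$ without a rate, and $p>1$. Later sharp estimates, such as those of Kaufmann \cite{Ka}, concern norms rather than linear functionals. For arbitrary directions, Barthe, Gu\'edon, Mendelson and Naor \cite{BGMN} determined the $L_r$ norms of $\langle X,\theta\rangle$ up to universal constants, which locates the tail only up to constant factors in the level. In the diagonal direction, the projection of the sphere is a self-normalized sum of i.i.d.\ variables. Exact asymptotics for such sums at a fixed level appear in \cite{JSZ,Bo}. We know of no earlier asymptotically exact formula that covers all directions.

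\subsection{Discussion of results}
We address all four restrictions. For $p\in(1,\infty)$, Theorem \ref{main} compares the measure of \emph{every} cap with a tail probability of a sum of independent variables, with the optimal relative error $O(1/n)$. This sum need not be approximately Gaussian, even after exponential tilting. Theorem \ref{explicit} evaluates its tail, and Theorem \ref{quenched} specializes the result to random directions. For $p\le1$ the deviation is produced by a single coordinate and the formulas change. They are given in Theorems \ref{pone} and \ref{psmall}, where we treat fixed $a$ only.

The proof in \cite{LR} approximates a two-dimensional density by a Gaussian one and integrates it over a curved domain. We use instead a one-dimensional local limit theorem for the $p$-th power of the norm of a $p$-Gaussian vector, conditioned on a half-space. Two ingredients make it uniform. One is a bound of Bahadur--Ranga Rao order at \emph{complex} levels. The other is a conditional Cram\'er condition, obtained by grouping the coordinates in pairs.

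Several ideas are classical. The saddlepoint method is that of Daniels \cite{Da}, and its accuracy far in the tail was studied in \cite{Je,BK}. Comparing ensembles through Bayes' formula is standard; see \cite{DF}. The formula for $p<1$ is a weighted, self-normalized counterpart of Nagaev's theorem \cite{Na,EJU}. Logarithmic asymptotics for weighted sums of stretched exponential variables are in \cite{GRR}.

\subsection{Outline of the rest of the paper}
Section \ref{sec-res} states the results and reduces Theorem \ref{main} to a conditional density estimate. Section \ref{sec-sum} studies the weighted sum. Section \ref{sec-main} proves the results for arbitrary directions, and Section \ref{sec-rand} those for random directions. Sections \ref{sec-one} and \ref{sec-small} treat $p=1$ and $p<1$. Estimates on the moment generating function and the proof of optimality are deferred to the appendices.

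\subsection{Notation and definitions}
Let $\sph$ be the Euclidean unit sphere. For $p\ne1$, put $q=p/(p-1)$. The parameter $\alpha\in\{0,1\}$ distinguishes spheres from balls: $X_0$ is distributed according to the normalized cone measure on $\{x\in\R^n:\|x\|_p=1\}$, and $X_1$ is uniform on $\{x\in\R^n:\|x\|_p\le1\}$. We study
\[
G_\theta(t):=\PP(\langle X_\alpha,\theta\rangle>t),\qquad \theta\in\sph,\ t>0 .
\]
By symmetry we always take $\theta_1\ge\dots\ge\theta_n\ge0$. As in \cite{LR}, $\sigma$ is any law of a sequence $(\theta^n)_{n\ge1}$ under which each $\theta^n$ is uniform on $\sph$. We replace $\theta^n$ by the decreasing rearrangement of the absolute values of its coordinates.

Unless stated otherwise, the constants $c,C>0$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $p$. Where a level $a$ is fixed, they may also depend on $a$.

\section{Statement of main results}\label{sec-res}

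\subsection{Preliminary notation}
Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ with density
\[
f_p(y)=\frac{e^{-|y|^p/p}}{2p^{1/p}\Gamma(1+1/p)},
\]
and put $S=\sum_{j\le n}\theta_jY_j$ and $F(y)=\PP(S>y)$. For $p\in(1,\infty)$, define
\[
M(w)=\E e^{wY},\qquad \Lambda=\log M,\qquad K(s)=\sum_{j=1}^n\Lambda(s\theta_j).
\]
From $K$ we form the following functions of $s>0$:
\begin{equation}\label{defs}
\begin{gathered}
N=sK',\qquad B=s^2K'',\qquad \Delta=n+\frac Nq-\frac{N^2}{pB},\\
\lev=\frac{K'}{(n+N)^{1/p}},\qquad I=\frac Nq-K+\frac np\log\Big(1+\frac Nn\Big).
\end{gathered}
\end{equation}

\begin{lemma}\label{param}
Let $p\in(1,\infty)$. Then $N\asymp B$, $\Delta\asymp n$ and $0<I\le N$. The map $s\mapsto\lev(s)$ is an increasing bijection from $(0,\infty)$ onto $(0,\|\theta\|_q)$.
\end{lemma}

The proof is in Section \ref{sec-mgf}. Since $\|\theta\|_q$ is the maximum of $\langle\cdot,\theta\rangle$ on the ball, the parameter $s$ covers all nontrivial levels.

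\subsection{Results on arbitrary directions}

\begin{theorem}\label{main}
Fix $p\in(1,\infty)$. There are $C,n_0$, depending only on $p$, with the following property. Let $n\ge n_0$, $\alpha\in\{0,1\}$, $\theta\in\sph$ and $0<t<\|\theta\|_q$. Evaluate \eqref{defs} at the solution $s$ of $\lev(s)=t$, and put $m=K'(s)$. Then
\begin{equation}\label{eq-main}
G_\theta(t)=\sqrt{\frac n\Delta}\,\Big(1+\frac Nn\Big)^{1-\alpha-n/p}e^{N/p}\,F(m)\,(1+\varepsilon),\qquad |\varepsilon|\le\frac Cn .
\end{equation}
\end{theorem}

\begin{theorem}\label{explicit}
In the setting of Theorem \ref{main},
\begin{equation}\label{eq-explicit}
G_\theta(t)=\sqrt{\frac n\Delta}\,\Big(1+\frac Nn\Big)^{1-\alpha}\frac{e^{-I}}{\sqrt{2\pi B}}\,\Big(1+O\Big(\frac1n+\frac1B\Big)\Big).
\end{equation}
Moreover, let $Z$ be standard Gaussian, and replace $(2\pi B)^{-1/2}$ by $e^{B/2}\PP(Z>\sqrt B)$ in \eqref{eq-explicit}. The relative error then tends to zero as $\|\theta\|_\infty\to0$, uniformly in $0<t<\|\theta\|_q$.
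\end{theorem}

Note that $1/B\le C/I$ by Lemma \ref{param}. Theorem \ref{main} also shows that each cap has $(1+N/n)(1+O(1/n))$ times as much measure in the sphere as in the ball.

The term $1/B$ in \eqref{eq-explicit} is needed already for $p=2$, where $F(m)=\PP(Z>\sqrt B)$. The next proposition shows that the order $1/n$ in Theorem \ref{main} is optimal, that $C$ must depend on $p$, and that $p=1$ cannot be included.

\begin{proposition}\label{optimal}
For $p\in(1,\infty)$ and $\theta=(1,0,\dots,0)$, the error in \eqref{eq-main} satisfies
\[
\lim_{t\uparrow1}\varepsilon=\frac{(1-4\alpha)p}{8n}+O(n^{-2}).
\]
For $p=1$ (with $1/q=0$), $\alpha=1$ and $\theta=(1,\dots,1)/\sqrt n$, it satisfies $\varepsilon\to-1$ as $s\uparrow\sqrt n$.
\end{proposition}

\subsection{Results on random directions}
We recall the notation of \cite{LR}. Put $\kappa(\varsigma)=\E\Lambda(\varsigma Z)$ and $\kappa_n(\varsigma)=K(\sqrt n\varsigma)/n$. For $\lambda\in\R\times(-\infty,1/p)$, let
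\begin{equation}\label{Psi}
\Psi(\lambda)=-\tfrac1p\log\beta+\kappa(\varsigma),\qquad \beta=1-p\lambda_2,\quad \varsigma=\lambda_1\beta^{-1/p},
\end{equation}
and define $\Psi^n$ in the same way from $\kappa_n$. Both functions are convex. The rate function is $\mathbb I_p(a)=\sup_\lambda\{a\lambda_1+\lambda_2-\Psi(\lambda)\}$. When it is finite, let $\lambda_a$ be the maximizer, and put
\[
\Hs_a=\hess\Psi(\lambda_a),\qquad R_a^n=\sqrt n(\Psi^n-\Psi)(\lambda_a),\qquad c_a^n=\sqrt n\,\nabla(\Psi^n-\Psi)(\lambda_a).
\]

\begin{theorem}\label{quenched}
Fix $p\in(1,\infty)$ and $a>0$. The following hold for $\sigma$-a.e.\ sequence $(\theta^n)$.
\begin{enumerate}
\item[(i)] The relative error in \eqref{eq-explicit} is $O(1/n)$, uniformly in $an^{1/2-1/p}\le t<\|\theta^n\|_q$. If $p\ge2$, this holds for every sequence of directions.
\item[(ii)] If $\mathbb I_p(a)<\infty$, then for every $\eta>0$,
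\[
G_{\theta^n}(an^{1/2-1/p})=
\frac{\sqrt p\,\exp\big(-n\mathbb I_p(a)+\sqrt nR_a^n-\frac12\|\Hs_a^{-1/2}c_a^n\|_2^2\big)}
{\lambda_{a,1}(1+a\lambda_{a,1})^\alpha\sqrt{2\pi n\det\Hs_a}}\big(1+o(n^{-1/2+\eta})\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The terms $-n\mathbb I_p(a)+\sqrt nR_a^n$ are those of \cite{LR}. The rest of (ii) differs in two ways from the formulas in the arXiv version of that paper.

First, the factor displayed there is $\exp(\|\Hs_a^{-1/2}c_a^n\|_2^2)$. It comes from the integral of $\exp(i\langle x,c_a^n\rangle-\frac12\langle\Hs_ax,x\rangle)$ over $\R^2$, whose value has the coefficient $-\frac12$ in the exponent.

Second, the constants differ. For $p=2$ and $\alpha=0$, the beta distribution gives $G_\theta(a)\sim(1-a^2)^{(n-1)/2}/(a\sqrt{2\pi n})$, in agreement with (ii). The formula in \cite{LR} has an additional factor $(\det\Hs_a)^{-1/2}$ in this case.
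\end{remark}

\subsection{Results for $p\le1$}

\begin{theorem}\label{pone}
Let $p=1$, $a>0$ and $t=a/\sqrt n$. For $\sigma$-a.e.\ sequence, writing $\theta=\theta^n$,
\[
G_\theta(t)=(\Pi_1+\Pi_2)\big(1+o(e^{-n^{1/4}})\big),\qquad
\Pi_j:=\frac12\Big(1-\frac t{\theta_j}\Big)^{n-1+\alpha}\prod_{k\ne j}\Big(1-\frac{\theta_k^2}{\theta_j^2}\Big)^{-1}.
\]
\end{theorem}

The term $\Pi_1$ is the exact answer when the cap contains only one vertex of the cross-polytope; compare \cite{LT}. The caps in Theorem \ref{pone} contain a positive proportion of the vertices.

Now let $p\in(0,1)$, so that $q<0$. Fix an integer $r\ge4/(1-p)$. Let $\Lambda_r(z)=\sum_{i\le r}\varkappa_iz^i/i!$, where the $\varkappa_i$ are the cumulants of $Y$, and put
\[
P(s)=\sum_{k=1}^n\Lambda_r(s\theta_k),\qquad K_j(s)=\frac{(s\theta_j)^q}q+P(s).
\]
Define $N_j$, $\lev_j$ and $I_j$ by \eqref{defs} with $K_j$ in place of $K$.

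\begin{theorem}\label{psmall}
Let $p\in(0,1)$, $a>0$, $L=a\sqrt n$ and $t=Ln^{-1/p}$. For large $n$, all $\theta\in\sph$ and all $j$ with $\theta_j\ge\theta_1/2$, the equation $\lev_j(s)=t$ has a unique solution $s_j$ with $s_jL^{1-p}\theta_j^p\in[\frac12,2]$. As $n\to\infty$, uniformly in $\theta\in\sph$,
\[
G_\theta(t)=(1+o(1))\,f_p(0)\sum_{j:\,\theta_j\ge\theta_1/2}(L/\theta_j)^{1-p}e^{-I_j(s_j)} .
\]
\end{theorem}

\subsection{Reformulation of the problem and outline of the proof}
Let $\mathsf e$ be a standard exponential variable independent of the $Y_j$, and put
\[
Q=\frac1p\sum_{j=1}^n|Y_j|^p+\alpha\mathsf e .
\]
For every $p>0$, the variable $Q$ has the gamma density $\gamma$ with shape $n/p+\alpha$. The vector $(Y_1,\dots,Y_n)/(pQ)^{1/p}$ is independent of $Q$ and has the law of $X_\alpha$. For $\alpha=0$ this is \cite[Lemma 1]{SZ}. For $\alpha=1$ it holds because the joint density of $(Y_1,\dots,Y_n,Q)$ is proportional to $e^{-u}1\{\|y\|_p^p\le pu\}$; see also \cite[Theorem 1]{BGMN}.

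Consequently, in the setting of Theorem \ref{main}, the density of $Q$ given $S>m$ is
\[
\rho(u)=G_\theta\big(m/(pu)^{1/p}\big)\,\gamma(u)/F(m).
\]
At $u_0=(n+N)/p$ the argument of $G_\theta$ is $t$, so
\begin{equation}\label{bayes}
G_\theta(t)=F(m)\rho(u_0)/\gamma(u_0).
\end{equation}
By Stirling's formula,
\begin{equation}\label{stirling}
\gamma(u_0)=(2\pi n/p)^{-1/2}\Big(1+\frac Nn\Big)^{n/p+\alpha-1}e^{-N/p}\Big(1-\frac p{12n}+O(n^{-2})\Big).
\end{equation}
Theorem \ref{main} therefore follows from the next proposition.

\begin{proposition}\label{llt}
In the setting of Theorem \ref{main}, $\rho(u_0)=(2\pi\Delta/p)^{-1/2}(1+O(1/n))$.
\end{proposition}

By scaling, the Laplace transform of $\rho$ is an elementary function times $F(\beta^{1/p}m)$. We control its low frequencies by continuing $F$ analytically to a disc about $m$ of radius proportional to $m$. The high frequencies are handled by a real-variable argument.

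\section{Estimates for the weighted sum}\label{sec-sum}

In Sections \ref{sec-sum}--\ref{sec-rand}, fix $p\in(1,\infty)$.

\subsection{Estimates on the moment generating function}\label{sec-mgf}
The function $M$ is entire and even. Put
\[
\nu(w)=w\Lambda'(w),\quad b(w)=w^2\Lambda''(w),\quad d=1+\frac\nu q-\frac{\nu^2}{pb},\quad \omega(z)=z^2(1+z)^{q-2}.
\]
The next two lemmas are proved in Appendix \ref{app-mgf}.

\begin{lemma}\label{sector}
There is $r_0\in(0,\frac14)$ such that $\Lambda$ extends analytically to $\{z(1+\zeta):z>0,\ |\zeta|<2r_0\}$. For $z>0$ and $w=z(1+\zeta)$ with $|\zeta|\le r_0$:
\begin{enumerate}
\item[(i)] $\nu(z)\asymp b(z)\asymp\omega(z)$, $\ |\nu(w)|+|b(w)|\le C\omega(z)$, and $|\Lambda(w)|\le C(1+z^q)$;
\item[(ii)] $|(p-1)b(w)-\nu(w)|\le C$;
\item[(iii)] $d(z)\ge c$.
\end{enumerate}
As $z\to\infty$, $\nu(z)=z^q+q/2-1+o(1)$ and $d(z)\to p/2$.
\end{lemma}

\begin{lemma}\label{wedge}
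For each $\delta\in(0,1)$ there are $\epsilon_\delta\in(0,\frac18]$ and $C_\delta$ with the following property. Let $w=z(1+\epsilon|x|+ix)$ with $z>0$, $x\in\R$ and $0\le\epsilon\le\epsilon_\delta$. Then $|M(w)|\le M(z)$ if $|x|\ge\delta$, and $|M(w)|\le C_\delta/|w|$ if $|x|\ge C_\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{param}]
We have $N=\sum_j\nu(s\theta_j)$ and $B=\sum_jb(s\theta_j)$, so $N\asymp B$. The identity
\begin{equation}\label{Delta}
\Delta=n+\frac N{pB}\big((p-1)B-N\big)
\end{equation}
and Lemma \ref{sector}(ii) give $\Delta\le Cn$. By the Cauchy--Schwarz inequality, $N^2/B\le\sum_{\theta_j>0}(\nu^2/b)(s\theta_j)$. Hence $\Delta\ge\sum_jd(s\theta_j)\ge cn$, where $d(0):=1$. Since $sN'=N+B$, differentiation gives
\begin{equation}\label{derivs}
s(\log\lev)'=\frac{B\Delta}{N(n+N)}>0,\qquad sI'=\frac{B\Delta}{n+N}>0.
\end{equation}
Both $\lev$ and $I$ vanish at $0$. As $s\to\infty$ we have $N\sim\|\theta\|_q^qs^q$, so $\lev\to\|\theta\|_q$. Finally, $K\ge0$ gives $I\le N/q+N/p=N$.
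\end{proof}

\subsection{A Laplace approximation}

\begin{lemma}\label{laplace}
Let $\ell$ and $g$ be analytic on $|\zeta|<r$. Suppose that $\ell(0)=\ell'(0)=0$, $\ell''(0)=v\ge1$, $|\ell''|\le C_0v$, $g(0)=1$ and $|g|\le C_0$. If $\delta>0$ is small enough in terms of $r$ and $C_0$, then
\[
\frac1{2\pi}\int_{-\delta}^\delta e^{\ell(ix)}g(ix)\,dx=(2\pi v)^{-1/2}\big(1+O_{r,C_0,\delta}(1/v)\big).
\]
\end{lemma}

\begin{proof}
By Cauchy's estimates, $\ell(ix)=-vx^2/2+c_3vx^3+O(vx^4)$ and $g(ix)=1+c_1x+O(x^2)$, with $c_1,c_3$ bounded. For small $\delta$ the integrand is therefore
\[
e^{-vx^2/2}(1+c_1x+c_3vx^3)+O\big((x^2+vx^4+v^2x^6)e^{-vx^2/4}\big).
\]
The odd terms integrate to zero.
\end{proof}

\subsection{The tail at complex levels}
From now on, $K,N,B,\Delta$ without an argument are evaluated at $s$, and $m=K'(s)$.

\begin{proposition}\label{complex}
There is $r_1=r_1(p)\in(0,1)$ with the following property. For all $\theta$ and $s>0$ there are analytic functions $\zeta_h$, $\psi(h)$ and $A(h)$ of $h$ on $|h|<r_1$, with $\zeta_0=\psi(0)=0$, such that
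\begin{equation}\label{Fh}
F(m(1+h))=e^{K-N-Nh+\psi(h)}A(h),\qquad -r_1<h<r_1.
\end{equation}
Writing $w=s(1+\zeta_h)$, we have
\begin{equation}\label{saddle}
|\zeta_h|\le r_0,\qquad K'(w)=m(1+h),\qquad \psi'(h)=-N\zeta_h,\qquad |B(w)|\ge cB.
\end{equation}
Furthermore,
\begin{equation}\label{Abound}
|A(h)|\le CA(0),\qquad A(0)=(2\pi B)^{-1/2}(1+O(1/B)).
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: the saddle point.} Consider the entire function
\[
\mathcal E(\zeta)=e^{-K-N\zeta}\prod_jM(s\theta_j(1+\zeta)).
\]
On $|\zeta|\le r_0$ it equals $e^{\kk(\zeta)}$, where $\kk(\zeta)=K(s(1+\zeta))-K-N\zeta$. We have $\kk(0)=\kk'(0)=0$ and $\kk''(\zeta)=B(s(1+\zeta))/(1+\zeta)^2$. Thus $\kk''(0)=B$, and $|\kk''|\le CB$ by Lemma \ref{sector}(i). Choose $\delta=\delta(p)<r_0/2$ small enough for Lemma \ref{laplace}, and such that
\begin{equation}\label{k2}
|\kk''(\zeta)-B|\le B/4\qquad\text{for }|\zeta|\le2\delta .
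\end{equation}
Since $N\asymp B$, Rouch\'e's theorem shows that for small $r_1$ and $|h|<r_1$, the equation $\kk'(\zeta)=Nh$ has exactly one solution $\zeta_h$ in $|\zeta|<\delta/16$. This solution is analytic in $h$, and $|\zeta_h|\le C|h|$. Put $\psi(h)=\kk(\zeta_h)-Nh\zeta_h$. Then \eqref{saddle} holds, and $|\psi(h)|\le CN|h|^2$.

{\bf Step 2: the contour.} Let $\epsilon=\epsilon_\delta$ and $\mathcal C=\{\epsilon|x|+ix:x\in\R\}$, oriented upwards. Define
\[
A(h)=\frac1{2\pi i}\int_{\mathcal C}\mathcal E(\zeta)e^{-Nh\zeta-\psi(h)}\frac{d\zeta}{1+\zeta}.
\]
By Lemma \ref{wedge}, $|\mathcal E(\zeta)|\le e^{-N\re\zeta}$ when $|\im\zeta|\ge\delta$ and $\zeta$ lies between the imaginary axis and $\mathcal C$. After decreasing $r_1$, we obtain
\begin{equation}\label{rays}
\big|\mathcal E(\zeta)e^{-Nh\zeta-\psi(h)}\big|\le e^{-\epsilon N|x|/2}\qquad\text{for }\zeta=\epsilon|x|+ix,\ |x|\ge\delta .
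\end{equation}
So $A$ is analytic.

For real $h$, Laplace inversion gives \eqref{Fh} with the imaginary axis in place of $\mathcal C$. That integral converges absolutely by the second bound in Lemma \ref{wedge}. The horizontal segments joining the two contours at height $x$ contribute $o(1)$ as $|x|\to\infty$, because the integrand on them is at most a constant times $e^{-N(1+h)\re\zeta}/|x|$. This proves \eqref{Fh}.

{\bf Step 3: the case $B\ge1$.} Replace the part of $\mathcal C$ with $|x|\le\delta$ by the two segments joining $\zeta_h$ to $\delta(\epsilon\pm i)$. On them $|\re(\zeta-\zeta_h)|\le\frac15|\im(\zeta-\zeta_h)|$. Taylor's formula at $\zeta_h$ and \eqref{k2} then give
\begin{equation}\label{descent}
\re\big(\kk(\zeta)-Nh\zeta-\psi(h)\big)\le-B|\zeta-\zeta_h|^2/4 .
\end{equation}
Together with \eqref{rays}, this shows that $|A(h)|\le CB^{-1/2}$.

For $h=0$, use instead the segment $[-i\delta,i\delta]$ and the two horizontal segments joining it to $\delta(\epsilon\pm i)$. The bound \eqref{descent} also holds on the horizontal segments, so they and the rays contribute $O(e^{-cB})$. Lemma \ref{laplace} now gives the second part of \eqref{Abound}.

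{\bf Step 4: bounded $B$.} Tilt $\PP$ by the density $e^{sS-K}$. Under the tilted measure, $U=s(S-m)$ has mean zero, variance $B$ and a log-concave density. By \eqref{Fh},
\begin{equation}\label{Azero}
A(0)=\widetilde\E[e^{-U};U>0]\le1 .
\end{equation}
So the second part of \eqref{Abound} is trivial for $B\le1$. A log-concave variable exceeds its mean with probability at least $1/e$ \cite[Lemma 5.4]{LV}. With Chebyshev's inequality, this gives $A(0)\ge(1/e-1/4)e^{-2\sqrt B}$. Combining this with Step 3, we get $A(0)\ge c(1+B)^{-1/2}$ for all $B$.

It remains to show that $|A(h)|\le C$ when $B\le1$. By \eqref{rays},
\[
\Big|\frac d{dh}\big(e^{\psi(h)-Nh}A(h)\big)\Big|=\frac N{2\pi}\Big|\int_{\mathcal C}\mathcal E(\zeta)e^{-Nh(1+\zeta)}d\zeta\Big|\le CN\Big(1+\frac1N\Big)\le C.
\]
Integrating from $0$ and using \eqref{Azero} gives the bound.
\end{proof}

\section{Proof of the sharp estimates for arbitrary directions}\label{sec-main}

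\subsection{A conditional Cram\'er condition}

\begin{lemma}\label{pairs}
There is a function $\chi$, depending only on $p$, such that $\sup_{|x|\ge\delta}\chi(x)<1$ for every $\delta>0$, $\chi(x)\le C|x|^{-c}$, and
\[
\big|\E[e^{ixQ}\mid S>m]\big|\le\chi(x)^{\lfloor n/2\rfloor}\qquad\text{for all }\theta,\ m,\ x .
\]
\end{lemma}

\begin{proof}
Group the coordinates in pairs. Condition on the component of each $(Y_{2i-1},Y_{2i})$ along $(\theta_{2i-1},\theta_{2i})$, or along $(1,0)$ if that vector is zero. Condition also on $\mathsf e$, and on $Y_n$ if $n$ is odd. This determines $S$. The pairs remain independent, and each lies on a line, with density proportional to $e^{-\|\cdot\|_p^p/p}$.

Write such a line as $\{y+\xi e:\xi\in\R\}$, where $y$ is its point of smallest $p$-norm and $e$ is a unit vector. Put $\phi(\xi)=(\|y+\xi e\|_p^p-\|y\|_p^p)/p$, and let $\xi$ have density proportional to $e^{-\phi}$. It suffices to bound the characteristic function of $\phi(\xi)$ uniformly over all lines.

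Since $\phi'(0)=0$, Taylor's formula gives $\phi(\xi)=D(y_1,\xi e_1)+D(y_2,\xi e_2)$, where
\[
D(y,h)=(p-1)h^2\int_0^1(1-u)|y+uh|^{p-2}du\asymp h^2(|y|+|h|)^{p-2}.
\]
The comparison follows from homogeneity and compactness, because $p-2>-1$. Hence $\phi(\tau\xi)\le C\tau^{\bar p}\phi(\xi)$ for $\tau\ge1$, where $\bar p=\max(p,2)$. Let $l(u)$ be the length of $\{\phi\le u\}$. It follows that $l(u)\le Cu^{1/\bar p}l(1)$ for $u\le1$. Since $\int e^{-\phi}\ge e^{-1}l(1)$, we get
\[
\PP(\phi(\xi)\le u)\le Cu^{1/\bar p}.
\]

As $\phi$ is convex, $l$ is concave. So the density of $\phi(\xi)$, which is proportional to $e^{-u}l'(u)$, is nonincreasing on $(0,\infty)$. It is therefore a mixture of uniform densities on intervals $[0,V]$, where $\PP(V\le u)\le\PP(\phi(\xi)\le u)\le Cu^{1/\bar p}$. Thus
\[
|\E e^{ix\phi(\xi)}|\le\E\Big|\frac{\sin(xV/2)}{xV/2}\Big| .
\]
Since $V\ge c$ with probability at least $1/2$, the right side is bounded away from $1$ for $|x|\ge\delta$. It is also at most $\PP(V\le|x|^{-1/2})+2|x|^{-1/2}\le C|x|^{-1/(2\bar p)}$ for $|x|\ge1$.
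\end{proof}

\subsection{Proof of the conditional density estimate}

\begin{proof}[Proof of Proposition \ref{llt}]
The function $\mathcal L(\beta)=\E[e^{(1-\beta)(Q-u_0)}\mid S>m]$ is analytic for $\re\beta>0$. For real $\beta>0$, rescaling the $Y_j$ and $\mathsf e$ gives
\[
\mathcal L(\beta)=e^{(\beta-1)u_0}\beta^{-n/p-\alpha}F(\beta^{1/p}m)/F(m).
\]
Put $h=\beta^{1/p}-1$. By Proposition \ref{complex} and the identity theorem, on a disc $|\beta-1|<c$ we have
\[
\mathcal L(\beta)=e^{\ell(\beta)}\,\frac{A(h)}{\beta^\alpha A(0)},\qquad
\ell(\beta)=(\beta-1)u_0-\frac np\log\beta-Nh+\psi(h).
\]
The second factor equals $1$ at $\beta=1$, and it is bounded by \eqref{Abound}.

Let $w=s(1+\zeta_h)$. By \eqref{saddle}, $K'(w)=m\beta^{1/p}$, so $dw/d\beta=wN(w)/(p\beta B(w))$. Using $\psi'=-N\zeta_h$ and $wN'(w)=N(w)+B(w)$, we find
\[
\ell'(\beta)=u_0-\frac{n+N(w)}{p\beta},\qquad \ell''(\beta)=\frac{\Delta(w)}{p\beta^2}.
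\]
In particular $\ell(1)=\ell'(1)=0$ and $\ell''(1)=\Delta/p\asymp n$.

By Lemma \ref{sector}(i) and \eqref{saddle}, $|N(w)/B(w)|\le C$. So \eqref{Delta} and Lemma \ref{sector}(ii) give $|\ell''|\le Cn$ on the disc, however large $N$ is. Lemma \ref{laplace} yields, for some $\delta=\delta(p)$,
\[
\frac1{2\pi}\int_{-\delta}^\delta\mathcal L(1+ix)\,dx=(2\pi\Delta/p)^{-1/2}(1+O(1/n)).
\]
By Lemma \ref{pairs}, $\int_{|x|\ge\delta}|\mathcal L(1+ix)|\,dx\le Ce^{-cn}$ for $n\ge n_0$. Thus $\rho$ agrees almost everywhere with the continuous function given by Fourier inversion. Since $G_\theta$ is monotone, the two agree everywhere on $(0,\infty)$. Hence $\rho(u_0)=\frac1{2\pi}\int_\R\mathcal L(1+ix)\,dx$. This proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{explicit}}
Insert $F(m)=e^{K-N}A(0)$ into \eqref{eq-main} and use \eqref{Abound}. This gives \eqref{eq-explicit}.

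For the last assertion we compare $A(0)$ with $e^{B/2}\PP(Z>\sqrt B)=\E[e^{-\sqrt BZ};Z>0]$. Fix a large $B_0$. For $B\ge B_0$, their ratio is $1+O(1/B_0)$. For $B\le B_0$, Lemma \ref{sector}(i) shows that the numbers $s\theta_j$ are bounded. The tilted $Y_j$ then have variances bounded below and bounded third moments. By \eqref{Azero} and the Berry--Esseen theorem, the ratio is $1+O_{B_0}(\|\theta\|_\infty)$. Let $\|\theta\|_\infty\to0$, which forces $n\to\infty$, and then let $B_0\to\infty$. \qed

\section{Proof of the estimates for random directions}\label{sec-rand}

Before rearrangement, $\theta^n$ has the law of $g/\|g\|_2$, where $g$ is a standard Gaussian vector in $\R^n$. We use only the first Borel--Cantelli lemma, so the dependence between different $n$ plays no role.

\subsection{Proof of Theorem \ref{quenched}(i)}
We need $N\ge cn$. Note that $m\ge tn^{1/p}\ge a\sqrt n$. If $p\ge2$, then $\omega(z)\le z^2$, so $sm=N\le Cs^2$ and $N\ge cm^2\ge cn$. If $p<2$, then $sm\le C(s^2+s^q\|\theta\|_q^q)$, so $N\ge c\min(m^2,m^p\|\theta\|_q^{-p})$. By fourth moment bounds and the Borel--Cantelli lemma, almost surely $\|\theta^n\|_q\le Cn^{1/q-1/2}$ for large $n$. Again $N\ge cn$. \qed

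\subsection{Proof of Theorem \ref{quenched}(ii)}
Let $\bar N,\bar B,\bar\Delta,\bar\lev,\bar I$ be the functions \eqref{defs} formed from $\kappa$, with $n=1$. Differentiating \eqref{Psi} gives
\begin{equation}\label{hess}
\nabla\Psi=\Big(\frac{\kappa'(\varsigma)}{\beta^{1/p}},\frac{1+\bar N}\beta\Big),\qquad
\lambda_1^2\det\hess\Psi=\frac{p\bar B\bar\Delta}{\beta^2}.
\end{equation}
Indeed, the Jacobians of $\nabla\Psi$ and of $\lambda$ with respect to $(\varsigma,\beta)$ are $-\beta^{-2-1/p}\kappa''\bar\Delta$ and $-\beta^{1/p}/p$. Thus $\nabla\Psi(\lambda)=(a,1)$ if and only if $\beta=1+\bar N$ and $\bar\lev(\varsigma)=a$. In that case $\beta=1+a\lambda_1$ and $a\lambda_1+\lambda_2-\Psi(\lambda)=\bar I$.

The proof of Lemma \ref{param} applies with Gaussian averages in place of sums. It shows that $\bar\Delta\asymp1$ and that $\bar\lev$ increases to $a_p=(\E|Z|^q)^{1/q}$. By \eqref{derivs}, $\bar I\to\infty$. As $\mathbb I_p$ is convex and even, $\mathbb I_p(a)<\infty$ means $a<a_p$. So $\lambda_a$ exists and corresponds to some $\varsigma_a>0$, and $\Hs_a$ is positive definite.

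In distribution, $\kappa_n(\varsigma)=\hat\kappa_n(\varsigma\sqrt n/\|g\|_2)$, where $\hat\kappa_n(w)=\frac1n\sum_j\Lambda(w|g_j|)$. By Lemma \ref{sector}(i) and the Marcinkiewicz--Zygmund inequality, for every $k\ge2$,
\[
\E|\hat\kappa_n(w)-\kappa(w)|^k\le C_kn^{-k/2}\qquad\text{for }|w-\varsigma_a|\le r_0\varsigma_a .
\]
Cauchy's formula transfers this bound to the $C^3$ norm on a smaller disc. The moments of $\|g\|_2/\sqrt n-1$ obey the same bound. Fix a small $\eta>0$ and put $\epsilon_n=n^{-1/2+\eta/4}$. By the Borel--Cantelli lemma, almost surely $\Psi^n-\Psi=O(\epsilon_n)$ in $C^3$ near $\lambda_a$.

Consequently, for large $n$ the equation $\nabla\Psi^n(\lambda)=(a,1)$ has a solution
\[
\lambda^n=\lambda_a-n^{-1/2}\Hs_a^{-1}c_a^n+O(\epsilon_n^2).
\]
Apply the first paragraph to $\kappa_n$ at $\lambda^n$. It shows that $s=\sqrt n\varsigma$ solves $\lev(s)=an^{1/2-1/p}$, and that
\[
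1+\frac Nn=1+a\lambda_1^n,\qquad \frac{B\Delta}{(n+N)^2}=\frac{(\lambda_1^n)^2}p\det\hess\Psi^n(\lambda^n).
\]
It also identifies $I$, and Taylor's formula at $\lambda_a$ gives
\[
I=n\big(a\lambda_1^n+\lambda_2^n-\Psi^n(\lambda^n)\big)=n\mathbb I_p(a)-\sqrt nR_a^n+\tfrac12\|\Hs_a^{-1/2}c_a^n\|_2^2+O(n\epsilon_n^3).
\]
Substituting these into \eqref{eq-explicit} completes the proof. \qed

\section{Proof of the estimate for $p=1$}\label{sec-one}

\begin{proof}[Proof of Theorem \ref{pone}]
{\bf Step 1: the largest coordinates.} Almost surely, for large $n$:
\begin{enumerate}
\item[(a)] $\theta_1\asymp\theta_5\asymp\sqrt{\log n/n}$, and at most $n^{1/4}$ indices satisfy $\theta_k^2>\frac{16}{19}\theta_5^2$;
\item[(b)] $\theta_j/\theta_{j+1}\ge1+n^{-2}$ for $j\le4$, and $\theta_j/\theta_{j+2}\ge1+n^{-2/3}$ for $j\le3$.
\end{enumerate}
To see this, use the Gaussian representation. Outside events of summable probability, $\|g\|_2^2\asymp n$, all $g_k^2$ are at most $5\log n$, at least five exceed $1.9\log n$, and at most $n^{1/4}$ exceed $1.6\log n$. This gives (a). Above $\sqrt{1.9\log n}$, the tail and the density of $|g_k|$ are at most $n^{-0.95}$. A union bound over pairs and triples shows that (b) fails with additional probability $O(n^{0.1-2}\log n+n^{0.15-4/3}\log n)$, which is summable.

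Put $w_j=1/\theta_j$ and
\[
\Phi(w)=(1-wt)^{n-1+\alpha}\prod_{k\ge5}(1-w^2\theta_k^2)^{-1}.
\]
On $[w_1,w_3]$ we have $wt\asymp(\log n)^{-1/2}$. By (a) and (b),
\begin{equation}\label{logder}
\frac{w\Phi'(w)}{\Phi(w)}\le-(n-1)wt+\sum_{k\ge5}\frac{2w^2\theta_k^2}{1-w^2\theta_k^2}
\le-\frac{cn}{\sqrt{\log n}}+C\Big(n^{1/4+2/3}+\frac n{\log n}\Big).
\end{equation}
The first term dominates. Hence, for large $n$,
\begin{equation}\label{drop}
\Phi(w)\le e^{-n^{0.3}}\Phi(w_1)\qquad\text{for }w_1(1+\tfrac12n^{-2/3})\le w\le w_3 .
\end{equation}

{\bf Step 2: two residues.} The tail $G_\theta(t)$ is the probability that $\sum_k(\theta_kY_k-t|Y_k|)-\alpha t\mathsf e$ is positive. The moment generating function of this sum is the rational function
\[
\mathcal M(\lambda)=(1+\lambda t)^{-\alpha}\prod_k\mathcal M_k(\lambda),\qquad
\mathcal M_k(\lambda)=\frac{1/2}{1-\lambda(\theta_k-t)}+\frac{1/2}{1+\lambda(\theta_k+t)}.
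\]
So $G_\theta(t)=\frac1{2\pi i}\int\mathcal M(\lambda)\,d\lambda/\lambda$ along a vertical line just to the right of $0$. In the variable $w=\lambda/(1+\lambda t)$,
\[
\mathcal M_k=\frac{1-wt}{1-w^2\theta_k^2},\qquad\frac{d\lambda}\lambda=\frac{dw}{w(1-wt)}.
\]
The residue at $w=w_j$ is therefore $-\Pi_j$. Move the line to $\re\lambda=\lambda_*$, where $\lambda_*$ corresponds to $w_*=(w_2+w_3)/2$. This produces $\Pi_1+\Pi_2$ plus the integral along the new line.

For $k\ge3$ we have $|\mathcal M_k(\lambda_*+ix)|\le\mathcal M_k(\lambda_*)$, since $\mathcal M_k$ is still a moment generating function there. By (b), $|1-w_*\theta_k|\ge cn^{-2}$ for $k\le4$. For $k=1,2$ we also have $\lambda_*(\theta_k\pm t)\asymp1$, and so $|\mathcal M_k(\lambda_*+ix)|\le Cn^2/(1+|x|/\lambda_*)$. Using \eqref{drop}, we conclude that
\[
|G_\theta(t)-\Pi_1-\Pi_2|\le Cn^8\Phi(w_*)\le Cn^8e^{-n^{0.3}}\Phi(w_1).
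\]

{\bf Step 3: a lower bound for the main term.} Put $\widetilde\Phi(w)=\Phi(w)\prod_{k=3,4}(1-w^2\theta_k^2)^{-1}$. Then
\[
\Pi_1+\Pi_2=\frac{\theta_1^2\widetilde\Phi(w_1)-\theta_2^2\widetilde\Phi(w_2)}{2(\theta_1^2-\theta_2^2)} .
\]
If $w_2\le w_1(1+\frac12n^{-2/3})$, the two new factors add only $O(n^{2/3})$ to \eqref{logder} on $[w_1,w_2]$, so $\widetilde\Phi$ decreases there. Otherwise $\widetilde\Phi(w_2)\le Cn^4e^{-n^{0.3}}\Phi(w_1)$ by \eqref{drop}. In both cases $\widetilde\Phi(w_2)\le\widetilde\Phi(w_1)$. Hence $\Pi_1+\Pi_2\ge\widetilde\Phi(w_1)/2\ge\Phi(w_1)/2$, and the theorem follows.
\end{proof}

\section{Proof of the estimate for $p<1$}\label{sec-small}

\begin{proof}[Proof of Theorem \ref{psmall}]
Put $\mathcal J=\{j:\theta_j\ge\theta_1/2\}$, $H_j=(L/\theta_j)^p$ and $H=H_1$. Then $cn^{p/2}\le H\le Cn^p$, and $H\le H_j\le2H$ for $j\in\mathcal J$. All estimates below are uniform in $\theta$ and in $j\in\mathcal J$. We have $G_\theta(t)=\PP(\mathcal A)$, where $\mathcal A=\{S>t(pQ)^{1/p}\}$.

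For $s=O(H/L)$ we have $s\theta_k=O(n^{(p-1)/2})$, so $P(s)=O(s^2)=o(H)$, $P'(s)=O(|s|)$ and $P''(s)=O(1)$. It follows that $\lev_j(xH_j/L)/t\to x^{q-1}$ in $C^1[\frac12,2]$. So $s_j$ exists and is unique, and
\begin{equation}\label{orders}
s_j\sim H_j/L,\qquad N_j(s_j)\sim H_j,\qquad I_j(s_j)\sim H_j/p .
\end{equation}

{\bf Step 1: truncation.} Fix $A,\eta>0$ with $A(2\eta)^{1-p}\le1/(2p)$. Let $|s|\le AH/L$ and $\eta'\in[\eta/2,2\eta]$. If $\theta_k|y|\le\eta'L$, then $|s\theta_ky|\le|y|^p/(2p)$. We may therefore expand the exponential to order $r$, which gives
\begin{equation}\label{trunc}
\log\E\big[e^{s\theta_kY};\ \theta_k|Y|\le\eta'L\big]=\Lambda_r(s\theta_k)+O_{A,\eta}(n^{-2}).
\end{equation}
Indeed, the remainder is $O(|s\theta_k|^{r+1})$, and the truncation changes each moment by less than any power of $1/n$.

Take $A=8+6/p$ and a corresponding $\eta<\frac12$. For $j\in\mathcal J$ define
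\[
\mathcal T_j=\Big\{\max_{k\ne j}\theta_k|Y_k|\le\eta L\Big\},\qquad
V=\Big(\frac{S-\theta_jY_j}L,\ \frac{pQ-|Y_j|^p}n-1\Big).
\]
Both are independent of $Y_j$. For $\mu\in\R^2$ with $|\mu|\le AH/2$, put $\beta=1-p\mu_2/n=1+o(1)$. Rescaling by $\beta^{1/p}$ and using \eqref{trunc}, we get
\begin{equation}\label{Omega}
\log\E[e^{\langle\mu,V\rangle};\mathcal T_j]=\Omega(\mu)+o(1),\qquad
\Omega(\mu):=-\mu_2-\frac np\log\beta+P\Big(\frac{\mu_1}{L\beta^{1/p}}\Big).
\end{equation}
On this range of $\mu$, $\hess\Omega=O(1/n)$.

{\bf Step 2: one large coordinate.} With $\xi=\theta_jY_j/L$, the event $\mathcal A$ reads
\begin{equation}\label{event}
\xi+V_1-(1+V_2+H_j|\xi|^p/n)^{1/p}>0 .
\end{equation}
Let $|V|\le\epsilon$, with $\epsilon$ small and $n$ large. The left side is negative for $\xi\le0$, is convex for $\xi\ge0$, and tends to $+\infty$. So \eqref{event} is equivalent to $\xi>\xi_*(V)$ for a unique root $\xi_*(V)$. By the implicit function theorem, $\xi_*\to(1+V_2)^{1/p}-V_1$ in $C^2$ as $n\to\infty$. In particular, we may assume that $\xi_*>\frac12$.

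Put $\varphi=H_j\xi_*^p/p$. Then $\hess\varphi=O(H)$, uniformly in small $\epsilon$. Let $\mathcal G_j=\mathcal T_j\cap\{|V|\le\epsilon\}$. Since $\PP(Y>y)\sim f_p(0)y^{1-p}e^{-y^p/p}$ as $y\to\infty$,
\begin{equation}\label{onejump}
\PP(\mathcal A\cap\mathcal G_j)\sim f_p(0)(L/\theta_j)^{1-p}\,\E\big[\xi_*(V)^{1-p}e^{-\varphi(V)};\mathcal G_j\big].
\end{equation}

We now linearize $\varphi$. Write $s=s_j$, $z=s\theta_j$ and $N=N_j(s)=z^q+sP'(s)$, and take $\mu^0=(N,-N/p)$. Then $\beta=1+N/n$, and the equation $\lev_j(s)=t$ reads $s=N/(L\beta^{1/p})$. Hence
\[
V^0:=\nabla\Omega(\mu^0)=\Big(\frac{sP'(s)}N,\ -\frac{z^q}{n\beta}\Big)=o(1).
\]
The number $\xi=z^q/N$ satisfies $\xi+V_1^0=1$ and $H_j\xi^p=z^q/\beta=-nV_2^0$. So it equals $\xi_*(V^0)$, and $\varphi(V^0)=z^q/(p\beta)$. Differentiating $\xi_*+V_1=(1+V_2+p\varphi/n)^{1/p}$ at $V^0$ gives
\[
\frac\beta N\,d\varphi+dV_1=\frac{dV_2}p+\frac{d\varphi}n .
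\]
As $\beta/N-1/n=1/N$, this says that $\nabla\varphi(V^0)=-\mu^0$. Also,
\begin{equation}\label{value}
\varphi(V^0)+\langle\mu^0,V^0\rangle-\Omega(\mu^0)=\frac{z^q}p+sP'(s)-\frac Np+\frac np\log\beta-P(s)=I_j(s).
\end{equation}

Let $\widetilde\PP$ have density proportional to $e^{\langle\mu^0,V\rangle}1_{\mathcal T_j}$. By \eqref{Omega} and \eqref{value}, the expectation in \eqref{onejump} equals
\[
e^{-I_j(s)+o(1)}\,\widetilde\E\big[\xi_*(V)^{1-p}e^{O(H|V-V^0|^2)};\ |V|\le\epsilon\big].
\]
For $|\mu|\le H$ we have $|\mu^0+\mu|\le AH/2$, so \eqref{Omega} gives $\widetilde\E e^{\langle\mu,V-V^0\rangle}\le2e^{C|\mu|^2/n}$. Therefore
\[
\widetilde\PP(|V-V^0|>x)\le8e^{-c\min(nx^2,Hx)} .
\]
Since $H\to\infty$ and $H=o(n)$, it follows that $H|V-V^0|^2\to0$ in probability. For $x\le2\epsilon$ and large $n$, the minimum is at least $Hx^2/(2\epsilon)$. So if $\epsilon$ is fixed small enough, the last integrand is bounded in $L_2(\widetilde\PP)$, and its expectation tends to $1$. Thus
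\begin{equation}\label{Gj}
\PP(\mathcal A\cap\mathcal G_j)\sim f_p(0)(L/\theta_j)^{1-p}e^{-I_j(s_j)} .
\end{equation}
These events are disjoint, because $\theta_jY_j>L/2>\eta L$ on $\mathcal A\cap\mathcal G_j$.

{\bf Step 3: the rest is negligible.} Fix a small $\delta>0$. Choose $\eta_1$ so that \eqref{trunc} holds with $(A,\eta)$ replaced by $(2/(p\delta),\eta_1)$. Call an index $k$ large if $\theta_k|Y_k|>\eta_1L$. Outside an event of probability $O(e^{-(1+\delta/2)H/p})$,
\[
\max_{j\le n}\big|pQ-|Y_j|^p-n\big|\le\delta n,\qquad
\Big|\sum_{k\text{ not large}}\theta_kY_k\Big|\le\delta L,\qquad
\sum_{k\text{ large}}|Y_k|^p\le(1+\delta)H .
\]
The first bound fails with probability exponentially small in $n$. The second follows from Chernoff's inequality and \eqref{trunc} with $s=\pm2H/(p\delta L)$. The third follows because $\E\exp(\frac\tau p\sum_{k\text{ large}}|Y_k|^p)\to1$ for each fixed $\tau\in(0,1)$.

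Suppose these bounds hold and $\mathcal A$ occurs. The numbers $x_k=\theta_k|Y_k|/L$, for $k$ large, satisfy
\[
\sum x_k\ge(1-\delta)^{1/p}-\delta,\qquad \sum x_k^p\le\sum(\theta_1/\theta_k)^px_k^p\le1+\delta .
\]
The largest of them, $x_j$, satisfies $x_j^{1-p}\ge\sum x_k/\sum x_k^p$. So as $\delta\to0$ we have $x_j\to1$, $\sum_{k\ne j}x_k\to0$ and $\theta_j/\theta_1\to1$. If $\delta$ is small in terms of $\epsilon$ and $\eta$, then $j\in\mathcal J$ and $\mathcal G_j$ occurs. Therefore
\[
\PP(\mathcal A)=\sum_{j\in\mathcal J}\PP(\mathcal A\cap\mathcal G_j)+O(e^{-(1+\delta/2)H/p}).
\]
By \eqref{orders} and \eqref{Gj}, the term $j=1$ is $e^{-(1+o(1))H/p}$. The error is thus negligible, and \eqref{Gj} completes the proof.
\end{proof}

\appendix

\section{The moment generating function in the complex plane}\label{app-mgf}

\begin{proof}[Proof of Lemma \ref{sector}]
For $|\arg w|\le\pi/(4q)$,
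\[
M(w)=f_p(0)\,w^{q-1}\int_0^\infty e^{w^q(u-u^p/p)}du+\int_{-\infty}^0e^{wy}f_p(y)\,dy .
\]
For $w>0$ this is the substitution $y=w^{q-1}u$, and it extends by analyticity. The last integral is bounded. Since $|\arg w^q|\le\pi/4$, Laplace's method at $u=1$ (see \cite[Chapter 4]{Ol}) gives
\[
M(w)=c_0\,w^{q/2-1}e^{w^q/q}(1+o(1))\qquad\text{as }|w|\to\infty,
\]
uniformly in the sector, with $c_0>0$. So $M$ has finitely many zeros in the sector, and none is real. In a thinner sector $\Lambda$ is therefore analytic, and
\[
\Lambda(w)=w^q/q+(q/2-1)\log w+\log c_0+o(1).
\]
After narrowing the sector again, Cauchy's estimates give
\[
\nu(w)=w^q+(q/2-1)+o(1),\qquad b(w)=(q-1)w^q-(q/2-1)+o(1).
\]
Near zero, $\Lambda(w)=\frac12w^2\E Y^2+O(w^4)$. Also $\nu$ and $b$ are positive on $(0,\infty)$. Since $(p-1)(q-1)=1$, (i) and (ii) follow by continuity.

The same expansions show that $d(z)\to1$ as $z\to0$, and that $d(z)\to1-(p-1)(q/2-1)=p/2$ as $z\to\infty$. It remains to see that $d(z)>0$ for every $z>0$. The identity \eqref{hess} is a direct differentiation, and it holds with $\Lambda$ in place of $\kappa$. Then $\Psi$ is the logarithmic moment generating function of $(Y,|Y|^p)$, whose Hessian is positive definite. Hence $b(z)d(z)>0$.
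\end{proof}

\begin{proof}[Proof of Lemma \ref{wedge}]
By conjugation, assume $x\ge\delta$. For $0\le\phi<\pi/(2p)$, rotating the ray of integration gives
\begin{equation}\label{rotate}
M(w)=2f_p(0)e^{i\phi}\int_0^\infty\cosh(we^{i\phi}y)\exp(-e^{ip\phi}y^p/p)\,dy .
\end{equation}
With $\tau_\phi=(\cos p\phi)^{-1/p}=1+O(\phi^2)$, it follows that
\[
|M(w)|\le\tau_\phi M\big(\tau_\phi\re(we^{i\phi})\big).
\]
Fix $\phi_0>0$ so small that $\varrho:=\tau_{\phi_0}(\cos\phi_0-\frac\delta2\sin\phi_0)$ lies in $(0,1)$. For $\epsilon\le\frac12\tan\phi_0$,
\[
\re(we^{i\phi_0})\le z(\cos\phi_0-\tfrac x2\sin\phi_0).
\]

If $\re(we^{i\phi_0})\ge0$, then $|M(w)|\le\tau_{\phi_0}M(\varrho z)$. Otherwise $we^{i\phi}$ is purely imaginary for some $\phi\in(0,\phi_0)$. Then $|M(w)|\le\tau_{\phi_0}$, and an integration by parts in \eqref{rotate} gives $|M(w)|\le C'/|w|$, with $C'$ depending only on $p$ and $\delta$. This second case occurs whenever $x>2\cot\phi_0$, which proves the second bound of the lemma.

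In both cases $|M(w)|\le\tau_{\phi_0}M(\varrho z)\le\tau_{\phi_0}M(z)^\varrho$. This is at most $M(z)$ once $z$ exceeds some $z_0=z_0(p,\delta)$.

Now let $z\le z_0$ and $y=zx$, so that $w=z+\epsilon y+iy$. If $y>y_0:=\max(C',2z_0\cot\phi_0)$, then $|M(w)|\le C'/|w|\le1\le M(z)$. Suppose finally that $\delta z\le y\le y_0$. For real $u$, the ratio $M(u+iy)/M(u)$ is the characteristic function of a probability density. By compactness and Taylor's formula at $y=0$,
\[
|M(u+iy)|\le M(u)e^{-c'y^2}\qquad\text{for }0\le u\le z_0+y_0,\ 0\le y\le y_0 .
\]
On the same range $\Lambda'(u)\le C''u$, so $\Lambda(z+\epsilon y)-\Lambda(z)\le C''\epsilon(1+1/\delta)y^2$. The constants $c',C''$ do not depend on $\epsilon\le1$. Hence $|M(w)|\le M(z)$ for all small $\epsilon$.
\end{proof}

\section{Proof of Proposition \ref{optimal}}

By \eqref{bayes} and \eqref{stirling},
\begin{equation}\label{ratio}
1+\varepsilon=\rho(u_0)\sqrt{2\pi\Delta/p}\,\Big(1+\frac p{12n}+O(n^{-2})\Big),
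\end{equation}
where the last factor does not depend on $\theta$ or $s$.

Let $p>1$, $\theta=(1,0,\dots,0)$ and $n>p+1$, and let $s\to\infty$. Given $Y_1>m$, the variable $(Y_1^p-m^p)/p$ converges in law to a standard exponential variable. The rest of $Q$ is independent of $Y_1$ and has a bounded, uniformly continuous density. So the conditional density of $Q-m^p/p$ converges uniformly to the gamma density with shape $v+\frac12+\alpha$, where $v=(n-1)/p+\frac12$.

The last assertion of Lemma \ref{sector} gives $\Delta/p\to v$ and $m^p=s^q+p(q/2-1)+o(1)$, so $u_0-m^p/p\to v$. Therefore
\[
\rho(u_0)\sqrt{2\pi\Delta/p}\ \longrightarrow\ \frac{\sqrt{2\pi}\,v^{v+\alpha}e^{-v}}{\Gamma(v+\frac12+\alpha)}=1+\frac{1-12\alpha}{24v}+O(v^{-2}).
\]
With \eqref{ratio}, this proves the first assertion.

For $p=1$ we have $\Lambda(z)=-\log(1-z^2)$, and \eqref{ratio} remains valid. In the diagonal direction, $\Delta=n(1-z^2)/(1+z^2)$ with $z=s/\sqrt n$, so $\Delta\to0$ as $z\uparrow1$. For $\alpha=1$ we have $\rho\le1$, because $\mathsf e$ is independent of the $Y_j$. Hence $1+\varepsilon\to0$. \qed

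\end{document}
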